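\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\HHH}{H}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IGr}{IGr}
\DeclareMathOperator{\BGr}{I_2Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title{Bisymplectic Grassmannians of planes and Pieri's rule}
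\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bisymplectic Grassmannian $\BGr(2,2n)$ is a linear section of codimension two of $\Gr(2,2n)$, stable under a torus of rank $n$. We give a short proof of Benedetti's equivariant Chevalley formula for this variety. The equivariant push-forward to $\Gr(2,2n)$ is injective, and after applying it the formula becomes Pieri's rule, either as it stands or multiplied by the square of the hyperplane class. The argument uses no invariant curves and no divisibility relations.
\end{abstract}

\section{Introduction}

On a Schubert variety of a Grassmannian, the complement of the open cell is the zero locus of one Pl\"ucker coordinate. Listing the components of this divisor gives Pieri's rule for the product with the hyperplane class. The argument is classical (see \cite[Chapter XIV]{HP}), Chevalley extended it to all rational homogeneous spaces \cite{Che}, and it works equivariantly as well (see \cite{AF}, and \cite{KT} for the equivariant rule on Grassmannians).

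The bisymplectic Grassmannian $X=\BGr(2,2n)$ is the variety of planes in $\CC^{2n}$ on which two general skew-symmetric forms vanish. A torus $T$ of rank $n$ acts on it, and the closures of the Bia{\l}ynicki-Birula cells play the role of Schubert varieties. However, the boundary of a cell need not be a union of cells. As a result, the product of a Schubert class with the hyperplane class can involve other Schubert classes of the same degree, with non-constant coefficients.

This product was computed by Benedetti \cite[Theorem 3.19]{Ben}. His proof starts from the list of the $T$-invariant curves and from a study of the fixed points lying on each Schubert variety. The coefficients are then extracted family by family, in five lemmas, from divisibility relations between localized classes. Benedetti and Perrin \cite{BP}, again in the setting of fixed points and invariant curves, extended the formula to hyperplane sections of all adjoint and coadjoint varieties; the variety $X\subset\IGr(2,2n)$ is the coadjoint case of type $C_n$. From the Chevalley formula they deduced how the Schubert classes of the ambient variety restrict to the section. Their results have recently been applied to monodromy and quantum cohomology in \cite{BBP}.

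In this paper we prove the formula for $X$, for every $n$ and over the integers, by going in the opposite direction. We first intersect $X$ with the Schubert varieties of the ordinary Grassmannian (Proposition \ref{propcut}). Only one family of intersections requires a computation. For this family the two equations of $X$ reduce to two Pl\"ucker coordinates, so the classical argument, applied twice, gives the answer. Since the equivariant push-forward to $\Gr(2,2n)$ is injective (Lemma \ref{leminj}), the Chevalley formula (Theorem \ref{thmchev}) follows by substitution in Pieri's rule. No coefficient has to be solved for, and we do not need to know which fixed points lie on a Schubert variety of $X$. Besides the Schubert cells of $\Gr(2,2n)$, we use only the formal properties of equivariant cycle classes.

Two ingredients have close antecedents. The vanishing of the two Pl\"ucker coordinates was noticed in the proof of \cite[Lemma 3.9]{Ben}, where it serves to exclude some fixed points. The four-term identity of Proposition \ref{propcut} corresponds to the restriction formula of \cite{BP} in type $C_n$. Our contribution is to prove this identity directly, on the level of cycles, and to derive all the exceptional Chevalley coefficients from it. We do not treat the other types considered in \cite{BP}.

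The paper is organized in two parts. Section \ref{secbis} introduces $X$ and its cells. Section \ref{seccoh} contains the proof of the Chevalley formula. It ends with a complement, not needed for that proof, in which we also recover the characterization of Schubert classes given in \cite{Ben}.

\section{Bisymplectic Grassmannians}
\label{secbis}

Fix $n\geq 2$ and let $E=\{\pm1,\dots,\pm n\}$. Let $V$ be a complex vector space with basis $(v_c)_{c\in E}$ and dual basis $(x_c)_{c\in E}$. We put $G=\Gr(2,V)$, and we regard the Pl\"ucker coordinates $q_{c,d}=x_c\wedge x_d$ as sections of $\cO_G(1)$.

\begin{definition}
Let $\lambda_1,\dots,\lambda_n$ be distinct complex numbers. The bisymplectic Grassmannian $X=\BGr(2,V)$ is the zero scheme in $G$ of
\[
\omega_1=\sum_{k=1}^n q_{k,-k}\qquad\text{and}\qquad\omega_2=\sum_{k=1}^n\lambda_k\,q_{k,-k}.
\]
\end{definition}

This is the normal form of a general pencil of skew-symmetric forms, and it is the setting in which the formula of \cite{Ben} is stated.

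\subsection{The torus action}

The torus $T=(\CC^*)^n$ acts on $v_c$ by the character $\epsilon_c$, where $\epsilon_1,\dots,\epsilon_n$ are the standard characters and $\epsilon_{-c}=-\epsilon_c$. It fixes $\omega_1$ and $\omega_2$. Let $\tau$ be the one-parameter subgroup given by $\tau(t)v_c=t^cv_c$.

By a \emph{pair} we mean $I=(a,b)\in E^2$ with $a>b$. We write $p_I=\langle v_a,v_b\rangle\in G$ and $\epsilon_I=\epsilon_a+\epsilon_b$. The point $p_I$ lies on $X$ exactly when $a+b\neq0$, and in this case $I$ is called \emph{admissible}. Pairs are ordered componentwise. We write $J\lessdot I$ if $J$ is a pair obtained from $I$ by replacing one entry with its predecessor in $E$ (the predecessor of $1$ is $-1$).

The planes which tend to $p_I$ under $\tau(t)$ as $t\to\infty$ form the Schubert cell $\Omega_I^\circ\subset G$. They are the planes with a basis
\begin{equation}
\label{eqcell}
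u=v_a+\sum_{c<a,\ c\neq b}u_cv_c,\qquad w=v_b+\sum_{c<b}w_cv_c,
\end{equation}
and the $u_c,w_c$ are affine coordinates on the cell. Its closure is $\Omega_I=\bigsqcup_{J\leq I}\Omega_J^\circ$, and $q_J$ vanishes on $\Omega_I$ unless $J\leq I$. In particular, for $1\leq k\leq n$,
\begin{equation}
\label{eqvanish}
q_{k,-k}\text{ vanishes on }\Omega_{(a,b)}\text{ unless }-b\leq k\leq a.
\end{equation}

We define the \emph{height} of $I$ as
\[
\hgt(I)=\dim\Omega_I-(2n-2)=a+b-\tfrac12(\sgn a+\sgn b).
\]
It has the same sign as $a+b$. The pairs of height $0$ are the $(i,-i)$ with $1\leq i\leq n$. Those of height $1$ and $-1$ are respectively the $(i,1-i)$ and the $(i-1,-i)$ with $2\leq i\leq n$. Those of height $2$ are $(2,1)$ and the $(i,2-i)$ with $3\leq i\leq n$.

\subsection{Schubert varieties}

\begin{definition}
For $I$ admissible, the Schubert variety $\sigma_I\subset X$ is the closure of the Bia{\l}ynicki-Birula cell $X\cap\Omega_I^\circ$.
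\end{definition}

\begin{lemma}
\label{lemcells}
The scheme $X\cap\Omega_I^\circ$ is the whole of $\Omega_I^\circ$ if $\hgt(I)<0$, it is empty if $\hgt(I)=0$, and it is isomorphic to an affine space of dimension $\dim\Omega_I-2$ if $\hgt(I)>0$.
\end{lemma}

\begin{proof}
Let $I=(a,b)$. By \eqref{eqvanish}, both forms vanish on $\Omega_I^\circ$ if $a+b<0$, while $\omega_1(u,w)=1$ if $a+b=0$. If $a+b>0$, then $w_{-a}$ and $u_{-b}$ are among the coordinates in \eqref{eqcell}, and
\[
q_{a,-a}(u,w)=w_{-a},\qquad q_{-b,b}(u,w)=u_{-b}.
\]
These two coordinates do not appear in $q_{k,-k}(u,w)$ for $k\neq|a|,|b|$. As $\lambda_{|a|}\neq\lambda_{|b|}$, the equations $\omega_1=\omega_2=0$ amount to expressing $w_{-a}$ and $u_{-b}$ as polynomials in the other coordinates.
\end{proof}

The last computation is valid on the whole chart $\{q_I\neq0\}$, for any admissible $I$. These charts cover $X$, which is therefore smooth of dimension $4n-6$. The lemma also gives
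\begin{equation}
\label{eqdim}
\dim\sigma_I=
\begin{cases}
2n-2+\hgt(I)&\text{if }\hgt(I)<0,\\
2n-4+\hgt(I)&\text{if }\hgt(I)>0.
\end{cases}
\end{equation}
Hence $J<I$ implies $\dim\sigma_J<\dim\sigma_I$, except when $\hgt(I)=1$ and $\hgt(J)=-1$.

\section{Equivariant cohomology}
\label{seccoh}

We work with integer coefficients, so that the equivariant cohomology of a point is $R=\ZZ[\epsilon_1,\dots,\epsilon_n]$. Let $M$ be a smooth projective $T$-variety. We use the following standard facts (see \cite{AF} or \cite{Bri}).

\begin{enumerate}
\item[(a)] A $T$-stable subvariety $Z\subset M$ has a class $[Z]\in\HHH_T^*(M)$. Its restriction to a fixed point $p$ is zero if $p\notin Z$, and is the product of the normal weights if $p$ is a smooth point of $Z$.
\item[(b)] The push-forward along an equivariant closed embedding of smooth projective varieties sends $[Z]$ to $[Z]$ and satisfies the projection formula.
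\item[(c)] If $s$ is an invariant section of an equivariant line bundle $\mathcal L$ and $s|_Z\neq0$, then $c_1^T(\mathcal L)\,[Z]=[\dv(s|_Z)]$.
\item[(d)] If $M$ is filtered by $T$-stable closed subsets whose successive differences are affine spaces, then the classes of the closures of these affine spaces form an $R$-basis of $\HHH_T^*(M)$.
\end{enumerate}

We put
\[
S_I=[\Omega_I]\in\HHH_T^*(G),\qquad f_I=[\sigma_I]\in\HHH_T^*(X).
\]
By Lemma \ref{lemcells} and (d), the $f_I$ with $I$ admissible form an $R$-basis of $\HHH_T^*(X)$. We denote by $h$ the class $c_1^T(\cO(1))$, on $G$ as well as on $X$. Its restriction to $p_I$ is $-\epsilon_I$. The forms $\omega_1$, $\omega_2$ and $q_{k,-k}$ are invariant sections of $\cO(1)$, while $q_I$ is an invariant section of $\cO(1)$ twisted by the character $\epsilon_I$.

Let $j:X\to G$ be the inclusion. By (b), the map $j_*$ is $R$-linear and commutes with multiplication by $h$.

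\begin{lemma}
\label{leminj}
The map $j_*:\HHH_T^*(X)\to\HHH_T^*(G)$ is injective.
\end{lemma}

\begin{proof}
Since $\sigma_I\subset\Omega_I$, the restriction of $j_*f_I$ to $p_J$ is zero unless $J\leq I$. Since $\sigma_I$ is smooth at $p_I$, the restriction to $p_I$ is a product of tangent weights of $G$. These have the form $\epsilon_c-\epsilon_d$ with $c\neq d$, so they are non-zero. By triangularity, the $j_*f_I$ are linearly independent over $R$.
\end{proof}

\subsection{Warm-up: the ordinary Grassmannian}

We need Pieri's rule as an equality of cycles, for arbitrary coordinate subspaces, and we include its proof. For $A\subset E$, let $V_A$ be the span of the $v_c$ with $c\in A$. For $\emptyset\neq A\subsetneq B\subset E$, put
\[
\Omega(A,B)=\{P\in G\mid P\cap V_A\neq0,\ P\subset V_B\}.
\]
If $A=\emptyset$ or $A=B$, we let $\Omega(A,B)$ be the zero cycle. With $E_{\leq c}=\{e\in E\mid e\leq c\}$, we have $\Omega_{(a,b)}=\Omega(E_{\leq b},E_{\leq a})$.

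\begin{lemma}
\label{lempieri}
Let $A\subset B\subset E$, $c\in B\setminus A$ and $d\in A$. Then $\Omega(A,B)$ is irreducible, and the divisor of $q_{c,d}$ on it is
\[
\Omega(A\setminus\{d\},B)+\Omega(A,B\setminus\{c\}).
\]
\end{lemma}

\begin{proof}
For any $A\subset B$, let $F(A,B)$ be the variety of flags $L\subset P$, where $L$ is a line in $V_A$ and $P$ is a plane in $V_B$. It is a projective bundle over $\PP(V_A)$, and its push-forward to $G$ is the cycle $\Omega(A,B)$. Indeed, if $\emptyset\neq A\neq B$, it maps onto $\Omega(A,B)$, with inverse $L=P\cap V_A$ on the open set $\{P\not\subset V_A\}$. Otherwise it is empty or has one-dimensional fibres over its image.

As $x_c$ vanishes on $L$, the pull-back of $q_{c,d}$ to $F(A,B)$ is the product of the section $x_d$ of $L^*$ and the section $x_c$ of $(P/L)^*$. The first cuts out a hyperplane of the base, so its divisor is $F(A\setminus\{d\},B)$. The second cuts out a hyperplane in each fibre, so its divisor is $F(A,B\setminus\{c\})$. We conclude by pushing forward to $G$.
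\end{proof}

Applying the lemma to $q_I$ on $\Omega_I$ and using (c), we get the equivariant Pieri rule: for every pair $I$,
\begin{equation}
\label{eqpieri}
(h+\epsilon_I)\,S_I=\sum_{J\lessdot I}S_J.
\end{equation}

\subsection{Schubert classes seen from the Grassmannian}

We abbreviate the classes of height $-1$ as
\[
g_i=f_{(i-1,-i)}\quad\text{for }2\leq i\leq n,\qquad g_1=g_{n+1}=0.
\]

\begin{proposition}
\label{propcut}
The following identities hold in $\HHH_T^*(G)$:
\begin{enumerate}
\item $S_I=j_*f_I$ if $\hgt(I)<0$;
\item $h\,S_{(i,-i)}=j_*(g_i+g_{i+1})$ for $1\leq i\leq n$;
\item $h^2S_{(i,1-i)}=j_*(f_{(i,1-i)}+g_{i-1}+g_i+g_{i+1})$ for $2\leq i\leq n$;
\item $h^2S_I=j_*f_I$ if $\hgt(I)\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\hgt(I)<0$, then $\sigma_I=\Omega_I$ by Lemma \ref{lemcells}. This is the first identity, and the second is then \eqref{eqpieri} for $I=(i,-i)$.

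Let $I=(i,1-i)$, and write $\Omega_I=\Omega(A,B)$ with $A=E_{\leq1-i}$ and $B=E_{\leq i}$. By \eqref{eqvanish}, and because $\lambda_{i-1}\neq\lambda_i$, the intersection $X\cap\Omega_I$ is defined in $\Omega_I$ by $q_{i,-i}=q_{i-1,1-i}=0$. By Lemma \ref{lempieri}, the divisor of $q_{i,-i}$ on $\Omega_I$ is $\Omega(A\setminus\{-i\},B)+\Omega(A,B\setminus\{i\})$. Cutting each of these two components by $q_{i-1,1-i}$, with the same lemma, we find the cycle
\begin{align*}
&\Omega(A\setminus\{-i,1-i\},B)+\Omega(A\setminus\{-i\},B\setminus\{i-1\})\\
&\qquad+\Omega(A\setminus\{1-i\},B\setminus\{i\})+\Omega(A,B\setminus\{i,i-1\}).
\end{align*}
Its class is $h^2S_I$ and its support is $X\cap\Omega_I$. The first term is $\Omega_{(i,-i-1)}$ (zero if $i=n$), the third is $\Omega_{(i-1,-i)}$, and the fourth is $\Omega_{(i-2,1-i)}$ (zero if $i=2$). Their classes are $j_*g_{i+1}$, $j_*g_i$ and $j_*g_{i-1}$. None of the three meets $\Omega_I^\circ$. Hence $X\cap\Omega_I^\circ$ is a non-empty open subset of the second term, which is irreducible, and so
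\begin{equation}
\label{eqmiddle}
\sigma_{(i,1-i)}=\Omega(E_{\leq1-i}\setminus\{-i\},\,E_{\leq i}\setminus\{i-1\}).
\end{equation}
This proves the third identity.

Finally, let $\hgt(I)\geq2$. The set $X\cap\Omega_I$ is the union of the $X\cap\Omega_J^\circ$ with $J\leq I$. The piece with $J=I$ has codimension two in $\Omega_I$, and by \eqref{eqdim} all the others have smaller dimension. Thus $\omega_1$ and $\omega_2$ cut $\Omega_I$ properly, along a multiple of $\sigma_I$. The multiplicity is one, because the intersection is transverse on $\Omega_I^\circ$ by Lemma \ref{lemcells}. Applying (c) twice gives the fourth identity.
\end{proof}

\subsection{The Chevalley formula}

It only remains to insert Proposition \ref{propcut} in Pieri's rule.

\begin{theorem}[Chevalley formula]
\label{thmchev}
Let $I$ be an admissible pair. The following identities hold in $\HHH_T^*(X)$.
\begin{enumerate}
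\item If $\hgt(I)<0$ or $\hgt(I)\geq3$, then
\[
(h+\epsilon_I)f_I=\sum_{J\lessdot I}f_J.
\]
\item If $I=(2,1)$, then $(h+\epsilon_I)f_I=f_{(2,-1)}+g_2+g_3$. If $I=(i,2-i)$ with $3\leq i\leq n$, then
\[
(h+\epsilon_I)f_I=f_{(i,1-i)}+f_{(i-1,2-i)}+g_{i-2}+2g_{i-1}+2g_i+g_{i+1}.
\]
\item If $I=(i,1-i)$ with $2\leq i\leq n$, then
\[
(h+\epsilon_I)f_I=\sum_{J\lessdot(i-1,-i)}f_J+(\epsilon_{i-1}-\epsilon_i)(g_{i-1}+g_{i+1}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take equation \eqref{eqpieri} as it is if $\hgt(I)<0$, and multiply it by $h^2$ if $\hgt(I)>0$. Proposition \ref{propcut} writes each side as the push-forward of a class on $X$, and these two classes are equal by Lemma \ref{leminj}.

For $\hgt(I)<0$ or $\hgt(I)\geq3$, this is the first statement. For $\hgt(I)=2$ it is the second one, because the only pair $J\lessdot(2,1)$ is $(2,-1)$, and the pairs $J\lessdot(i,2-i)$ are $(i,1-i)$ and $(i-1,2-i)$.

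For $I=(i,1-i)$, the pairs $J\lessdot I$ are $(i-1,1-i)$ and $(i,-i)$, and we get
\[
(h+\epsilon_I)(f_I+g_{i-1}+g_i+g_{i+1})=h\,(g_{i-1}+2g_i+g_{i+1}),
\]
that is,
\[
(h+\epsilon_I)f_I=(h-\epsilon_I)\,g_i-\epsilon_I\,(g_{i-1}+g_{i+1}).
\]
Since $-\epsilon_I=\epsilon_{i-1}-\epsilon_i=\epsilon_{(i-1,-i)}$, the first statement gives $(h-\epsilon_I)g_i=\sum_{J\lessdot(i-1,-i)}f_J$.
\end{proof}

From now on, $f(J)\in R$ denotes the restriction of a class $f\in\HHH_T^*(X)$ to $p_J$.

\begin{remark}
Let us translate the theorem into the notation of \cite{Ben}, where $\epsilon_i$ is also written $t_i$. For $n\geq3$, the Schubert divisor is indexed by $H=(n,n-2)$. The first statement, applied to $f_{(n,n-1)}=1$, gives $f_H=h+\epsilon_n+\epsilon_{n-1}$. Hence $h+\epsilon_I=f_H-f_H(I)$, and the theorem computes the coefficients in
\[
f_I\,(f_H-f_H(I))=\sum_Ja_{I,J}f_J.
\]
Omitting the symbols which have an entry outside $E$, we read
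\begin{gather*}
a_{(i,1-i),(i,-i-1)}=a_{(i,1-i),(i-2,1-i)}=\epsilon_{i-1}-\epsilon_i,\\
a_{(i,1-i),(i-1,-i-1)}=a_{(i,1-i),(i-2,-i)}=1,\\
a_{(i,2-i),(i-3,2-i)}=a_{(i,2-i),(i,-i-1)}=1,\\
a_{(i,2-i),(i-2,1-i)}=a_{(i,2-i),(i-1,-i)}=2.
\end{gather*}
The other non-zero coefficients are equal to $1$. They are the $a_{I,J}$ with $J\lessdot I$ both admissible, together with $a_{(2,1),(1,-2)}$, $a_{(2,1),(2,-3)}$ and $a_{(2,-1),(-1,-2)}$. For each of these we have $J\leq I$, the two pairs share one entry, and $\dim\sigma_J=\dim\sigma_I-1$. This is \cite[Theorem 3.19]{Ben}, with the alternative between $0$ and $1$ in its last clause made explicit.
\end{remark}

\begin{corollary}
The Chevalley formula determines all the polynomials $f_I(J)$ by induction on $I$.
\end{corollary}

\begin{proof}
The polynomial $f_I(I)$ is the product of the normal weights of the cell at $p_I$. For $J\neq I$, restricting the formula to $p_J$ expresses $(\epsilon_I-\epsilon_J)f_I(J)$ in terms of the $f_K(J)$ with $K<I$. Moreover $\epsilon_I\neq\epsilon_J$, as $I$ and $J$ are admissible.
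\end{proof}

\begin{example}[$n=3$]
For $\BGr(2,6)$, the pairs of height $2$ and $1$ give
\begin{align*}
(h+\epsilon_3-\epsilon_1)f_{(3,-1)}&=f_{(3,-2)}+f_{(2,-1)}+2f_{(1,-2)}+2f_{(2,-3)},\\
(h+\epsilon_2+\epsilon_1)f_{(2,1)}&=f_{(2,-1)}+f_{(1,-2)}+f_{(2,-3)},\\
(h+\epsilon_3-\epsilon_2)f_{(3,-2)}&=f_{(1,-3)}+(\epsilon_2-\epsilon_3)f_{(1,-2)},\\
(h+\epsilon_2-\epsilon_1)f_{(2,-1)}&=f_{(-1,-2)}+f_{(1,-3)}+(\epsilon_1-\epsilon_2)f_{(2,-3)}.
\end{align*}
Setting the $\epsilon_i$ to zero gives the formula in ordinary cohomology. The four varieties on the left then have degrees $9$, $5$, $1$ and $2$, and $X$ has degree $9+5=14$, as a linear section of $\Gr(2,6)$ should.
\end{example}

\begin{remark}
Lemma \ref{leminj} is false in ordinary cohomology. Indeed, by \eqref{eqmiddle} the varieties $\sigma_{(i,1-i)}$ and $\sigma_{(i-1,-i)}$ are translates of each other under $\GL(V)$, so they have the same class in $\HHH^*(G)$. It is the torus action that allows the whole computation to take place in $G$.
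\end{remark}

\subsection{A characterization of Schubert classes}

The description \eqref{eqmiddle} also yields \cite[Theorem 3.10]{Ben}, again without invariant curves. The proof is the same with rational or complex coefficients.

\begin{proposition}
Let $f\in\HHH_T^*(X)$ be homogeneous of the same degree as $f_I$. If $f(I)=f_I(I)$, and $f(J)=0$ whenever $p_J\notin\sigma_I$, then $f=f_I$.
\end{proposition}

\begin{proof}
Write $f-f_I=\sum c_Jf_J$ with $c_J\in R$. If $J$ is maximal among the pairs with $c_J\neq0$, then $(f-f_I)(J)=c_Jf_J(J)\neq0$, which forces $J<I$. So every $J$ with $c_J\neq0$ satisfies $J<I$, and also $\dim\sigma_J\geq\dim\sigma_I$ for degree reasons. By \eqref{eqdim} we are done unless $I=(i,1-i)$, in which case
\[
f-f_I=c_-\,g_{i-1}+c_0\,g_i+c_+\,g_{i+1}.
\]
By \eqref{eqmiddle}, the variety $\sigma_I$ contains none of the points $p_{(i-1,-i)}$, $p_{(i-1,-i-1)}$ (for $i<n$) and $p_{(i-2,-i)}$ (for $i>2$). Hence $f-f_I$ vanishes at these points. We saw in the proof of Lemma \ref{lempieri} that $\Omega(A,B)$ is smooth at each of its points $P\not\subset V_A$. By (a), it follows that $g_i$ is non-zero at the first point, $g_{i+1}$ at the second and $g_{i-1}$ at the third. On the other hand, $g_{i-1}$ and $g_{i+1}$ vanish at the first point, and $g_{i-1}$ vanishes at the second. Restricting to the three points in turn, we get $c_0=0$, then $c_+=0$ if $i<n$, and $c_-=0$ if $i>2$. As $g_1=g_{n+1}=0$, this proves that $f=f_I$.
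\end{proof}

\end{document}
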